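\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Uopt}{U^\star}
\newcommand{\Wopt}{W^\star}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\Util}{\mathsf{Util}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\tend}{\mathrm{end}}

\title{General Contracts with a Learning Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who repeatedly offers linear contracts to a mean-based learning agent does best with a
\emph{free-fall} contract: one fixed offer, followed by no payments at all (Guruganesh et al., 2024).
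This fails for general contracts, where it was left open whether the optimum can be found efficiently,
or even computed. We settle both questions.

In every contract setting, a linear free-fall contract earns half of the first-best welfare, and hence
half of the optimal dynamic revenue. The factor $2$ is optimal. With $n$ actions, beating it can require
$2^{\Omega(n)}$ changes of contract. Approximating the optimum within any smaller factor is PSPACE-hard,
and is NP-hard with only $25$ outcomes. These bounds have matching counterparts: $2^{n-1}$ phases always
suffice, the optimum can be approximated arbitrarily well in polynomial space, and the exact problem is
NEXP-complete.

Finally, if no action has negative welfare, the approximation threshold is exactly $1+\ln 2$, and a
free-fall contract again attains it.
\end{abstract}

\section{Introduction}

\paragraph{Contracts for agents who learn.}
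A principal (she) pays an agent (he) according to the random outcome of a hidden, costly action. When the
two interact many times, the agent may choose his actions with a learning algorithm. Many standard
algorithms, including multiplicative weights, are \emph{mean-based}~\cite{BMSW}: they rarely play an
action whose cumulative payoff is far behind the best one. Such an agent keeps responding to payments
made long ago, and the principal can profit from this.

Guruganesh, Kolumbus, Schneider, Talgam-Cohen, Vlatakis-Gkaragkounis, Wang and Weinberg~\cite{G}
introduced this model. Their main theorem says that among dynamic \emph{linear} contracts, which pay a
time-varying share of the reward, some free-fall contract is optimal and can be found in polynomial time.
They extend its optimality to dynamic contracts that rescale one fixed payment vector.

\paragraph{Beyond one dimension.}
With more than two outcomes, these restrictions cost revenue. The same paper gives a setting with four
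outcomes where the best free-fall contract earns at most $0.753$ and another dynamic contract earns
$0.764$. It asks what optimal general contracts look like, how hard they are to find, and whether their
value is computable~\cite[Sections 1.3 and 4.1]{G}.\footnote{Numbers of statements and sections
in~\cite{G} refer to the arXiv version of January 2024.}

\subsection{Our Model and Contribution}

\paragraph{The unrestricted problem.}
We keep the model of~\cite{G} and allow any nonnegative payment vector at any time. We write $\Uopt$ for
the optimal revenue per round against a mean-based agent as the horizon grows, and $\Wopt$ for the
first-best welfare. Always $\Uopt\le\Wopt$. A static contract may earn only an $O(1/n)$ fraction of
$\Wopt$~\cite{DRT19,G}.

\paragraph{What is known.}
Deng, Schneider and Sivan~\cite{DSS} reduce play against a mean-based learner to a control problem and ask
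whether its solution is computable. In general bimatrix games, planning is NP-hard against fictitious
play~\cite{ADD,ABCD}. Achieving a small constant error per round is NP-hard against multiplicative
weights~\cite{ADR}, and Su and Vlatakis-Gkaragkounis~\cite{SV} extend this to a broad class of mean-based
learners. Overman~\cite{O} proves NP-hardness against replicator dynamics in games of rank one. These
results concern horizons of polynomial size and payoff matrices that need not come from contracts. For
general contracts we know of no earlier algorithm, constant-factor guarantee or hardness result.

\paragraph{Our contribution.}
We show that free-fall contracts remain the right answer without any restriction on the principal, in
the sense of approximation. The contract computed in~\cite{G} is within a factor $2$ of \emph{every}
dynamic contract. No contract of subexponential length has a better worst-case guarantee, and unless
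$\mathrm{P}=\mathrm{PSPACE}$ no efficient algorithm even estimates $\Uopt$ more closely. We also show that
$\Uopt$ is computable and determine its exact complexity.

\paragraph{More related work.}
Several of our tools come from elsewhere. Lemma~\ref{lem:identity} is the contract version of the
endpoint formulas in~\cite{ADD,O}. Lemma~\ref{lem:robust} adapts the device of~\cite{DRT20} for making
approximate incentives exact by mixing in the reward vector. The linear program for a fixed sequence of
actions appears in~\cite{G}, and in~\cite{ACS} for general games. Our guard actions play the role of the
``alarms'' of~\cite{SV}, and Section~\ref{sec:nonneg} reduces from the same problem as that paper. We
encode stacks as in~\cite{SS}, and our nested construction is in the spirit of the Klee--Minty
cube~\cite{KM}.

\subsection{Illustrative Example}

Take the success/failure example of~\cite{G}, whose three actions have costs $0,\frac16,\frac12$ and
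expected rewards $0,\frac12,1$. Here $\Wopt=\frac12$. Suppose the principal hands the agent the
\emph{entire} reward for a $\beta$ fraction of the time and pays nothing afterwards. Her revenue is the
piecewise linear function of $\beta$ through
\[
(0,0),\qquad (\tfrac13,\tfrac5{12}),\qquad(\tfrac23,\tfrac13),\qquad(1,0).
\]
The area under this graph is $\frac14=\Wopt/2$. We will see that the area is $\Wopt/2$ in every setting.

To earn nearly all of $\Wopt$, the principal must build up the agent's cumulative payoff, and then take it
back quickly without passing through wasteful actions. In our hard instances the only cheap way down
visits actions in a nested order such as
\[
0,\ 4,\ 3,\ 4,\ 2,\ 4,\ 3,\ 4,\ 1,
\]
where larger numbers denote more wasteful actions. Each new level doubles the length of this sequence, and
each visit to the last level executes one step of a computation.

\subsection{Summary of Results and Roadmap}

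\begin{theorem*}[See Theorem~\ref{thm:half} in Section~\ref{sec:freefall}]
In every setting, paying the full reward until a uniformly random time and nothing afterwards earns exactly
$\Wopt/2$ in expectation. In particular, the optimal linear free-fall contract earns at least $\Uopt/2$.
\end{theorem*}

\noindent The randomized contract requires no knowledge of the agent's costs or outcome distributions.

\begin{theorem*}[See Theorems~\ref{thm:structure} and~\ref{thm:hard} in
Sections~\ref{sec:general} and~\ref{sec:lower}]
At most $2^{n-1}$ phases are ever needed, and $2^{\Omega(n)}$ can be needed to beat the factor $2$. For each
fixed factor in $(1,2)$, approximating $\Uopt$ is PSPACE-complete, and is NP-hard with $25$ outcomes.
Deciding whether $\Uopt\ge v$ is NEXP-complete.
\end{theorem*}

\noindent These lower bounds use actions that cost more than they produce. Without such actions the
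threshold moves.

\begin{theorem*}[See Theorems~\ref{thm:ln2} and~\ref{thm:ln2hard} in
Sections~\ref{sec:freefall} and~\ref{sec:nonneg}]
If all actions have nonnegative welfare, a free-fall contract earning at least $\Uopt/(1+\ln2)$ can be
computed in polynomial time. Approximating $\Uopt$ within any smaller constant factor is NP-hard.
\end{theorem*}

\noindent Our hard instances have polynomial bit length, but their costs can be exponentially larger than
$\Wopt$. We do not know the smallest number of outcomes at which hardness begins, or whether polynomially
many phases suffice when the number of outcomes is fixed.

\section{Model}

\noindent{\bf Single-shot setting.}
There are $n$ actions and $m$ outcomes. Action $a$ has cost $c_a$ and outcome distribution $F_a$, and the
outcomes have rewards $r\in\mathbb R^m_{\ge0}$. Put
\[
R_a=F_a\cdot r,\qquad W_a=R_a-c_a,\qquad \Wopt=\max_aW_a,\qquad \Wbar=\max_a|W_a|.
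\]
We call $W_a$ the \emph{welfare} of $a$. Under a contract $p\in\mathbb R^m_{\ge0}$, action $a$ gives the
agent $F_a\cdot p-c_a$ and the principal $R_a-F_a\cdot p$. Contracts of the form $\alpha r$ are
\emph{linear}.

We adopt the standing assumptions of~\cite{G}, and all our hard instances satisfy them. The costs are
distinct, and costlier actions have larger expected rewards. A \emph{null} action has cost $0$ and always
yields a null outcome of reward $0$. Every action is the unique best response to some contract. Inputs are
rational numbers in binary.

\subsection{Repeated Contract Setting}

We use the continuous model of~\cite[Section 2.2]{G}, in which payments are not capped, and we scale the
horizon to $1$. A \emph{state} is a pair $z=(P,t)\in\mathbb R^{m+1}_{\ge0}$, where $P$ is the integral of the
contracts offered up to time $t$. Define the \emph{score} of $a$ and the \emph{rent} by
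\[
\sigma_a(z)=F_a\cdot P-c_at,\qquad \Phi(z)=\max_a\sigma_a(z)\ge0 .
\]
Let $\BR(z)$ be the set of maximizers. The states with $a\in\BR(z)$ form a convex cone containing $0$.

\begin{definition}
A \emph{path} $\pi$ is a coordinatewise nondecreasing chain $0=z^0\le\dots\le z^K$ of states
$z^k=(P^k,t^k)$ with $t^K=1$, together with labels $a^k\in\BR(z^{k-1})\cap\BR(z^k)$. Its utility is
\[
\Util(\pi)=\sum_{k=1}^K\Big(R_{a^k}(t^k-t^{k-1})-F_{a^k}\cdot(P^k-P^{k-1})\Big).
\]
The line segment from $z^{k-1}$ to $z^k$ is \emph{played} if $t^k>t^{k-1}$, and is a \emph{lump sum}
otherwise. A \emph{trajectory} is a path without lump sums, and $\Uopt$ is the supremum of $\Util$ over
trajectories.
\end{definition}

A played segment offers the contract $(P^k-P^{k-1})/(t^k-t^{k-1})$. A trajectory is \emph{free-fall} if it
offers the zero contract after its first segment. Along any line, $\Phi$ has at most $n$ linear pieces, and
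$\BR$ is constant in the interior of each. So every nondecreasing polygonal curve from $0$ to time $1$ can
be subdivided into a path.

All our results concern $\Uopt$. Its meaning for $T$ discrete rounds is given by~\cite[Theorem 2.4]{G}: for
each $\eps>0$, the principal can earn $(\Uopt-\eps)T-o(T)$ against every mean-based agent, and cannot
guarantee more than $(\Uopt+\eps)T+o(T)$.

\subsection{Two Basic Lemmas}

\begin{lemma}\label{lem:identity}
For every path, $\Util(\pi)=\sum_kW_{a^k}(t^k-t^{k-1})-\Phi(z^K)$. In particular, $\Uopt\le\Wopt$.
\end{lemma}
\begin{proof}
The $k$th term of $\Util(\pi)$ equals $W_{a^k}(t^k-t^{k-1})-\sigma_{a^k}(z^k)+\sigma_{a^k}(z^{k-1})$.
Both scores equal the rent, so they telescope.
\end{proof}

\begin{lemma}\label{lem:robust}
Take a chain as in the definition of a path, but require only that $\sigma_{a^k}\ge\Phi-\xi$ at $z^{k-1}$
and $z^k$. Let $V=\sum_kW_{a^k}(t^k-t^{k-1})-\Phi(z^K)$. Then $\Uopt\ge V-\xi/\mu-5\mu\Wbar$ for every
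$\mu>0$. In particular, $\Uopt$ is the supremum of $\Util$ over all paths.
\end{lemma}
\begin{proof}
Let $z_r=(r,1)$, so that $\sigma_a(z_r)=W_a$. Consider the polygonal curve through $0$ and the points
$z^k+\mu(1+k/K)z_r$ for $0\le k\le K$. Time strictly increases along it, and its duration is $1+2\mu$.
Its initial piece has welfare $\Wopt\ge0$.

A point of the $k$th later piece has the form $z+\mu'z_r$, with $z$ between $z^{k-1}$ and $z^k$ and
$\mu'\ge\mu$. By convexity $\sigma_{a^k}(z)\ge\Phi(z)-\xi$. Any best response $b$ at this point therefore
has $W_b\ge W_{a^k}-\xi/\mu$. These $K$ pieces last $\mu$ longer in total than the original ones, and the
final rent grows by at most $2\mu\Wbar$. By the computation in Lemma~\ref{lem:identity}, the curve earns at
least $V-\xi/\mu-3\mu\Wbar$. By rescaling, it earns at most $(1+2\mu)\Uopt\le\Uopt+2\mu\Wbar$. For the last
claim, take $\xi=0$ and let $\mu\to0$.
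\end{proof}

\section{Free-Fall Contracts}\label{sec:freefall}

\subsection{Half of the First-Best Welfare}

Let $\pi_\beta$ offer the contract $r$ until time $\beta$ and the zero contract afterwards.

\begin{theorem}\label{thm:half}
In every setting, $\int_0^1\Util(\pi_\beta)\,d\beta=\Wopt/2$. The best $\beta$ can be computed in polynomial
time, and it satisfies $\Util(\pi_\beta)\ge\Wopt/2\ge\Uopt/2$.
\end{theorem}
\begin{proof}
Let $R(\alpha)$ be the expected reward of the best response to $\alpha r$, which is unique outside fewer
than $n$ breakpoints. It is the derivative of $\max_a(\alpha R_a-c_a)$, so
$\int_0^1R(\alpha)\,d\alpha=\Wopt$. The principal earns nothing before time $\beta$. At time $t>\beta$ the
average contract is $(\beta/t)r$, and she keeps the whole reward $R(\beta/t)$. Hence
\[
\int_0^1\Util(\pi_\beta)\,d\beta=\int_0^1\!\!\int_0^tR(\beta/t)\,d\beta\,dt=\int_0^1t\,\Wopt\,dt=\frac{\Wopt}2 .
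\]
Also $\Util(\pi_\beta)=\beta\int_\beta^1R(\alpha)\alpha^{-2}\,d\alpha$. This is continuous, affine between
breakpoints, and zero at $\beta=0$ and $\beta=1$. So it suffices to try the breakpoints in $(0,1)$.
\end{proof}

\subsection{Nonnegative Welfare}

\begin{theorem}\label{thm:ln2}
If $W_a\ge0$ for all $a$, then a free-fall contract with utility at least $\Uopt/(1+\ln2)$ can be computed
in polynomial time.
\end{theorem}
\begin{proof}
For each action $a$, solve the linear program
\[
\text{maximize } tW_a-\Phi(P,1)\quad\text{subject to } a\in\BR(P,t),\ P\ge0,\ 0\le t\le1 .
\]
A solution of positive value has $t>0$. Offering $P/t$ until time $t$ and then free-falling earns at least
that value, by Lemma~\ref{lem:identity} and the nonnegativity of welfare. Let $V$ be the best utility among
these contracts and the one from Theorem~\ref{thm:half}.

Consider any path, with final rent $\rho$. Its welfare is always at most $\Wopt\le2V$. If it plays $a$ in
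state $(P,t)$, then $\Phi(P,1)\le\rho$, and so $tW_a\le V+\rho$. Its utility is therefore at most
\[
\int_0^{1/2}2V\,dt+\int_{1/2}^1\frac{V+\rho}t\,dt-\rho\ \le\ (1+\ln2)V.\qedhere
\]
\end{proof}

\section{General Contracts: Structure and Algorithms}\label{sec:general}

\begin{theorem}\label{thm:structure}
Some path with at most $2^{n-1}$ segments has utility exactly $\Uopt$, and trajectories with at most
$2^{n-1}$ segments come arbitrarily close. Deciding whether $\Uopt\ge v$ is in NEXP. The value $\Uopt$ can be
computed to within $2^{-b}$ in space polynomial in $b$ and the input size.
\end{theorem}

\paragraph{Proof overview.}
The rewriting rule of~\cite[Lemma 3.3]{G} merges adjacent segments with the same label. By
Lemma~\ref{lem:identity}, we may also merge across any segments of lower welfare. This bounds the length of
a path, and both algorithms follow from the bound.

\begin{lemma}\label{lem:short}
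Every path can be replaced by one with at most $2^{n-1}$ segments and at least the same utility. A
trajectory is replaced by a trajectory.
\end{lemma}
\begin{proof}
Rank the actions by welfare, breaking ties arbitrarily. Suppose that $i<j$, that $a^j\in\BR(z^{i-1})$, and
that none of $a^i,\dots,a^{j-1}$ outranks $a^j$. Replace segments $i,\dots,j$ by one segment labelled $a^j$.
The result is a path with the same final state and at least the same total welfare, so its utility is no
smaller.

The condition $a^j\in\BR(z^{i-1})$ holds whenever $a^i=a^j$ or $i=1$. When no replacement is possible, the
highest label thus occurs only in the first segment, and any two equal labels have a higher one between
them. In a word with the latter property, the highest letter occurs once and splits the word in two. By
induction, such a word over $n-1$ letters has length at most $2^{n-1}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
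For a fixed sequence of labels, maximizing $\Util$ over paths is a linear program in $z^1,\dots,z^K$ whose
value is at most $\Wopt$. By Lemmas~\ref{lem:robust} and~\ref{lem:short}, $\Uopt$ is the largest value among
the finitely many such programs with $K\le2^{n-1}$, so it is attained. Guessing the labels and solving the
program is an NEXP algorithm.

For the last claim, delete all outcomes that have probability $0$ under every action. An optimal path has
final rent at most $\Wopt$, so it stays in the box $P_o\le(\Wopt+c_n)/\max_aF_{a,o}$, where $c_n$ is the
largest cost. Round its coordinates down to multiples of $\zeta=2^{-b'}$. This gives a chain as in
Lemma~\ref{lem:robust}, with $\xi=2(1+c_n)\zeta$ and $V\ge\Uopt-2^n\Wbar\zeta-\xi$.

Let $\widehat V$ be the largest value of $V$ over all such grid chains in the box with $2^{n-1}$ segments,
allowing repeated states. Lemma~\ref{lem:robust} with $\mu=\sqrt\xi$ gives
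$\widehat V\le\Uopt+(1+5\Wbar)\sqrt\xi$. Hence $|\widehat V-\Uopt|\le2^{-b}$ for a polynomially large $b'$.
The best total welfare of a chain of $2^j$ segments between two grid states can be found by trying every
middle state and recursing, as in Savitch's theorem~\cite{S}. The recursion has depth $n-1$ and computes
$\widehat V$ in polynomial space.
\end{proof}

Since $\Uopt\ge\Wopt/2$, additive approximation also gives multiplicative approximation.

\section{General Contracts: Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:hard}
Fix a rational $\eps\in(0,\frac1{10})$. The following hold for settings with $\Wopt=2$.
\begin{enumerate}
\item There are settings with arbitrarily large $n$ and $\Uopt\ge2-\eps$ in which every dynamic contract
earning at least $1+3\eps$ changes its offer $2^{\Omega(n)}$ times.
\item It is PSPACE-hard to distinguish $\Uopt\ge2-\eps$ from $\Uopt<1+3\eps$.
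\item The same distinction is NP-hard for settings with $25$ outcomes.
\item Given a rational $v$, deciding whether $\Uopt\ge v$ is NEXP-hard.
\end{enumerate}
\end{theorem}

\paragraph{Proof overview.}
We first show that a contract setting can enforce linear constraints on nondecreasing variables, up to an
error that the principal must pay for. We then give constraints under which alternating between two kinds
of action simulates a machine. Finally, we force exponentially many alternations.

\subsection{From Linear Constraints to Contract Settings}

A \emph{program} has $d$ nonnegative variables $x$, among them a \emph{clock} $\tau$ and a \emph{scale} $h$.
It has a list of \emph{global} constraints and a finite set of \emph{modes}. Each mode $a$ has a welfare
$w_a\le2$ and its own \emph{local} constraints. Every constraint has the form $g(x)\le0$ with $g$ linear and
homogeneous, and an equation counts as two constraints. A constraint holds \emph{up to $\eta$} if
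$g(x)\le\eta$. The program also specifies a number $w_\bot\le0$ that is smaller than every $w_a$.

A \emph{run} is a nondecreasing, piecewise linear map $t\mapsto x(t)$ on $[0,1]$, possibly with jumps, such
that $\tau=t$ and $h=1$. It comes with a partition of $[0,1]$ into intervals, called \emph{phases}. Each
phase has a mode, and the global constraints and that mode's local constraints hold inside the phase. The
\emph{value} of the run is the time integral of the welfare of its modes. A run is \emph{$\Lambda$-tame} if
it has at most $\Lambda$ phases, its coordinates are at most $\Lambda$, and its last phase has length at
least $1/\Lambda$, no jumps, and slopes at most $\Lambda$.

\begin{lemma}\label{lem:embed}
Given a program and rationals $\Lambda\ge1$, $\eps\in(0,\frac1{10})$ and $\theta\in(0,1)$, one can construct
in polynomial time a contract setting with $d+9$ outcomes. Its number of actions is linear in the number of
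modes and constraints. The actions are the modes, with welfare $w_a$; some \emph{guards}, with welfare
$w_\bot$; a \emph{lazy} action, with welfare $1$; and the null action. Moreover:
\begin{enumerate}
\item[(a)] For every $\Lambda$-tame run there is a path whose utility is the value of the run.
\item[(b)] There are rescaled coordinates $x$ and $e$ of $P$ for which the following holds, with $s=t-e$.
For any path, let $\rho$ be its final rent, let the subscript $\tend$ denote its final state, and put
\[
\hat\rho=\rho+\eps\max\{0,\,s_\tend-h_\tend\}\le\rho+\eps,\qquad \eta=\theta\hat\rho .
\]
Then $e_\tend\le\hat\rho$. On a segment labelled by a mode, $|\tau-s|\le\eta$, and the global constraints and
that mode's local constraints hold up to $\eta$. On a segment labelled lazy or null, and in the final state,
$h\le s+\eta$.
\end{enumerate}
\end{lemma}

Along a path, $x$ and $e$ never decrease, and so $s$ increases no faster than time does.

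\begin{proof}
{\bf Realizing scores.}
Let $\bar w=2+|w_\bot|$ and $C=\lceil2(\bar w+1)/\theta\rceil$. Add seven auxiliary variables
$v_0,v_1,v_2,v_3,y,u_1,u_2$ to $x$. For each non-null action $a$ we will specify a linear form $\ell_a$, with
nonnegative coefficients on the $d+7$ variables and a negative coefficient on $s$. Let $c_a$ be $-C$ times
the coefficient of $s$, and let $R_a=c_a+W_a$.

Create one outcome of reward $0$ for each variable, one outcome of reward $1/\kappa$, and the null outcome.
Action $a$ yields a variable's outcome with probability $\kappa C$ times that variable's coefficient in
$\ell_a$. It yields the rewarded outcome with probability $\kappa R_a$, and the null outcome with the
remaining probability $\phi_a$. Choose $\kappa$ so small that every $\phi_a\ge\frac12$.

Identify each variable with $\kappa$ times the cumulative payment on its outcome. Define $e$ in the same way
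for the rewarded outcome, and let $\nu$ be the cumulative payment on the null outcome. Then
\begin{equation}\label{eq:score}
\sigma_a=C\ell_a+W_ae+\phi_a\nu .
\end{equation}
This also holds for the null action, with $\ell_a=0$ and $\phi_a=1$.

{\bf The forms.}
Number the modes $1,\dots,M$ and define the \emph{selectors}
\[
Z_a=a^2(v_2-v_3)+a(v_1-v_3)+(v_0-v_3).
\]
The \emph{tests} are the following forms: $0$; $-2Z_a$ for each mode $a$; $g-Z_a$ for each local constraint
$g$ of each mode $a$; and $g$ for each global constraint. Let $f_1,f_2,\dots$ be the list consisting of all
tests, then $-Z_1,\dots,-Z_M$, then all tests again. Entry $i$ of the list becomes an action with
\[
\ell_i=\lambda+i(\tau-s)+f_i,\qquad\text{where }\lambda=y+M_0\Sigma-\Gamma s .
\]
Here $\Sigma$ is the sum of the program variables and $v_0,\dots,v_3$, the number $M_0$ bounds the absolute
values of all coefficients of the $f_i$, and $\Gamma\ge1$ is chosen below. The entry $-Z_a$ is mode $a$, and
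the tests are guards. One more guard, the \emph{terminal} guard, has $\ell=h-s$. The lazy action has
$\ell=(\eps/C)(h-s)$. Finally, number all guards $1,\dots,J$ and add $2ju_1+(J^2+1-j^2)u_2$ to the form of
guard $j$.

{\bf Proof of (a).}
Let $x$ follow the run, and keep $e=\nu=u_1=u_2=0$, so that $s=\tau=t$. Let $G\ge1$ bound all local
constraint forms on $[0,\Lambda]^d$. In the $j$th phase, whose mode is $b$, set
\begin{equation}\label{eq:selector}
v_3=2jGM^2,\qquad v_2=v_3+G,\qquad v_1=v_3-2bG,\qquad v_0=v_3+b^2G .
\end{equation}
These values are nonnegative and nondecreasing in $j$, and they give $Z_a=G(a-b)^2$. So every $f_i\le0$,
with equality for mode $b$.

From $\Lambda,G,M,d$ we can compute a number $\Lambda'$ such that every $\Lambda$-tame run has
$\Sigma(1)\le\Lambda'$ and $\Sigma(1)-\Sigma(t)\le\Lambda'(1-t)$. Take $\Gamma=M_0\Lambda'+1$, and keep $y$ at
the constant $\Gamma-M_0\Sigma(1)>0$. Then $\lambda(t)\ge1-t=h-s$ and $\lambda(1)=0$. So the mode of each
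phase is a best response throughout that phase, and the final rent is $0$. Realize the initial values and
the jumps by lump sums, and apply Lemma~\ref{lem:identity}.

{\bf Proof of (b).}
The lazy action's final score is at most $\rho$, which gives $e_\tend+\nu_\tend/2\le\hat\rho$. Hence
\[
\eta_0:=(\bar w\,e_\tend+\nu_\tend+\rho)/C\le(\bar w+1)\hat\rho/C\le\eta/2 .
\]
By~\eqref{eq:score}, a best response $a$ satisfies $\ell_b\le\ell_a+\eta_0$ for every action $b$. The terms in
$u_1,u_2$ only raise the guards, so we may drop them. Comparing the lazy or null action with the terminal
guard gives $h-s\le2\eta_0$. In the final state, the terminal guard's score is at most $\rho$, which gives
$h-s\le\eta_0$.

Now suppose that mode $a$ is a best response. Each test $f$ is listed once before $a$ and once after it.
Comparing $a$ with both copies gives
\[
f+|\tau-s|\le-Z_a+\eta_0 .
\]
The tests $0$ and $-2Z_a$ show that $|\tau-s|\le\eta_0$ and $|Z_a|\le\eta_0$. The remaining tests show that
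the local constraints of $a$ hold up to $\eta_0$ and the global ones up to $2\eta_0$.

{\bf The standing assumptions.}
The costs are $0,\eps,C,C(\Gamma+1),C(\Gamma+2),\dots$. All welfares lie in an interval of length $\bar w$,
and $C\ge2\bar w+2$, so the expected rewards increase in the same order. It remains to incentivize each
action uniquely. Take $t=1$, and set all unmentioned coordinates to $0$. The zero contract works for the null
action, and $e=\frac12$ works for the lazy action. For guard $j$, take $(u_1,u_2)$ to be a large multiple of
$(j,1)$. For mode $b$, take $e=y=1$ and~\eqref{eq:selector} with $j=G=1$. Then $s=0$, mode $b$ beats the other
modes through the selectors, it beats the tests because $w_b>w_\bot$, and it beats the rest because
$\lambda\ge1$.
\end{proof}

\subsection{Simulating a Machine}

A \emph{machine} has control states $0,\dots,Q-1$, two binary stacks, and a list of instructions. An
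instruction moves from a control state $q$ to a control state $q'$ while pushing or popping a specified bit
on a specified stack. A pop is legal only if that bit is on top. The machine is nondeterministic, and it
starts in control state $0$ with empty stacks.

Consider the problem of deciding whether the machine has a computation of $N$ steps. It is NP-hard when $N$
is given in unary, and NEXP-hard when $N$ is a power of two given in binary. In the latter case it is
PSPACE-hard even if we are also given, in unary, a bound $S$ on the stack heights in all computations. To
see this, simulate a Turing machine's tape with the two stacks, let accepting branches loop forever, and
choose $N$ so that all other branches stop earlier.

As in~\cite{SS}, encode a stack $b_1b_2\dots$, read from the top, by $\sum_i(2b_i+1)4^{-i}$. Encode the control
state $q$ by $q/Q$. A configuration is then a point of $[0,1]^3$, and the initial configuration is $0$.

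We use two counters $D^+,D^-$ and twelve variables $A_i^\pm,B_i^\pm$ for $i\in\{0,1,2\}$. The \emph{registers}
$A$ and $B$ are the vectors with entries $A_i=A_i^+-D^+$ and $B_i=B_i^+-D^-$. There are three kinds of
constraints.
\begin{itemize}
\item \emph{Register constraints} (global): $D^\pm\le Nh$, \ $A_i^++A_i^-=2D^+$, \ and $B_i^++B_i^-=2D^-$.
\item \emph{Idle constraints}: $D^+=D^-$ and $A=B$.
\item \emph{Constraints of an instruction} from $q$ to $q'$ on stack $i$ with bit $b$: $D^+=D^-+h$, \
$B_0=qh/Q$, \ $A_0=q'h/Q$, \ and $A_{3-i}=B_{3-i}$. A push adds $A_i=(B_i+(2b+1)h)/4$. A pop adds
$A_i=4B_i-(2b+1)h$ and $0\le A_i\le h$.
\end{itemize}
With $h=1$, a computation of $N$ steps satisfies these constraints as follows. On entering an instruction,
increment $D^+$ and set $A$ to the next configuration. On returning to idle, increment $D^-$ and set $B=A$.
The variables $A_i^\pm=D^+\pm A_i$ and $B_i^\pm=D^-\pm B_i$ start at $0$ and never decrease. The next lemma
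is the converse.

\begin{lemma}\label{lem:machine}
There is an absolute rational constant $c_0\in(0,\frac1{100})$ with the following property. Let
$x^0\le\dots\le x^{2N}$ be nonnegative points with $h\in[h_0,h_0+\Delta]$, where $h_0>0$. Suppose that, up to
$\eta$, all of them satisfy the register constraints, the even ones satisfy the idle constraints, and each
odd one satisfies the constraints of some instruction. Let $\chi=(\Delta+\eta)/h_0$. If $\chi=0$, or if $S$
bounds the stack heights and $\chi\le2c_0/(N^24^SQ)$, then the machine has a computation of $N$ steps.
\end{lemma}
\begin{proof}
From $x^{2j}$ to $x^{2j+1}$ the counter $D^-$ does not decrease, so $D^+$ grows by at least $h_0-2\eta$.
Likewise $D^-$ grows by at least $h_0-2\eta$ from $x^{2j+1}$ to $x^{2j+2}$. Both counters end at most at
$N(h_0+\Delta)+\eta$. So the initial value of each counter, plus all its other increments, is at most
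$N\Delta+(2N+1)\eta\le3N\chi h_0$.

By monotonicity and the register constraints, an entry of $A$ changes by at most $2\eta$ plus the increment
of $D^+$. The same holds for $B$ and $D^-$. Divide by $h_0$ and allow errors of $O(N\chi)$. Then $A(x^0)$ is
$0$, $B(x^{2j+1})$ equals $B(x^{2j})$ and hence $A(x^{2j})$, and $A(x^{2j+2})$ equals $A(x^{2j+1})$. Thus the
points $A(x^{2j})/h_0$ start at $0$ and obey the successive instructions, with error $O(N\chi)$ in each step.

We show by induction that these instructions are legal. Compare a stack coordinate with the code of the true
stack, and multiply the difference by $4^{\text{height}}$. This quantity grows by $O(4^SN\chi)$ in each step,
so the difference is always $O(4^SN^2\chi)$. The control coordinate has error $O(N\chi)$, while distinct
control states have codes at least $1/Q$ apart. An illegal pop applied to a true code gives a number at
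distance at least $1$ from $[0,1]$. So if $c_0$ is small enough, the next instruction is legal. If $\chi=0$
there are no errors, and no bound on the heights is needed.
\end{proof}

From now on let
\[
\delta=\frac{c_0\,\eps}{N^24^SQ},\qquad \gamma_j=\delta^{2j+2},\qquad L_0=0,\qquad L_j=\delta^{-(2j-1)}\quad(j\ge1).
\]
When no bound on the heights is given we put $S=0$. Note that $L_{j+1}\gamma_j=\delta$ and
$1/L_{j+2}=\delta\gamma_j$.

\subsection{Forcing Exponentially Many Steps}

The first lemma shows that a profitable path must descend from its best action quickly, with an almost
constant scale.

\begin{lemma}\label{lem:descent}
Suppose a program has one \emph{top} mode, with welfare $2$ and the constraint $\tau\le(1-\gamma_0)h$, and
that all other modes have welfare at most $-L_1$. Apply Lemma~\ref{lem:embed} with $\theta\le\delta/8$, and
consider a path of utility at least $1+3\eps$. Then $\eta\le2\theta$, and for each $L>0$ the path spends
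less than $1/L$ time at welfare $-L$ or below.

Let $z_\tin$ be the end of its last played top segment. Let $z_\tout$ be the start of the first lazy or null
segment played after it, or the final state if there is none. Write $t_\tin,t_\tout$ for their times and
$h_0,h_0+\Delta$ for their scales. Then
\begin{equation}\label{eq:descent}
h_0\ge\eps,\qquad t_\tout-t_\tin\ge\Delta+\gamma_0h_0-3\eta,\qquad (\Delta+\eta)/h_0\le2\delta/\eps .
\end{equation}
\end{lemma}
\begin{proof}
All welfares are at most $2$, so Lemma~\ref{lem:identity} gives the time bound and $\rho\le1$. Thus
$\eta\le2\theta$. Only the top mode has welfare above $1$, so it is played, and
\[
1+3\eps\le2t_\tin+(1-t_\tin)-\rho\le1+t_\tin-e_\tend+\eps .
\]
Therefore
\begin{equation}\label{eq:entry}
2\eps\le t_\tin-e_\tend\le s(z_\tin)\le(1-\gamma_0)h_0+2\eta,
\end{equation}
which gives $h_0\ge\eps$. Next, $s(z_\tout)\ge h_0+\Delta-\eta$, and $s$ increases no faster than time. This
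gives the second inequality. Between $z_\tin$ and $z_\tout$ the welfare is at most $-L_1$, so
$t_\tout-t_\tin\le\delta$. Hence $\Delta+\eta\le\delta+4\eta\le2\delta$.
\end{proof}

\paragraph{The nested program.}
Let $N=2^{k-2}$ with $k\ge2$. The variables are $\tau$, $h$, those of the machine, and \emph{timers} $X_j,Y_j$
for $1\le j<k$. The global constraints are the register constraints and $Y_j\le\tau\le X_j$. The modes are
arranged in levels.
\begin{itemize}
\item Each level $j<k$ has one mode. It has the idle constraints and $\sum_{i>j}(X_i-Y_i)\le0$.
\item Level $0$ is the top mode. It has welfare $2$ and also requires $\tau\le(1-\gamma_0)h$.
\item For $1\le j<k$, level $j$ has welfare $-L_j$ and also requires $X_j\ge\tau+\gamma_jh$ and
$Y_j\le\tau-\gamma_jh$.
\item Level $k$ has one mode for each instruction, with that instruction's constraints and welfare $-L_k$.
\end{itemize}
Set $w_\bot=-L_{k+1}$, and regard the guards as level $k+1$. Apply Lemma~\ref{lem:embed} with
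$\theta=\delta^{2k+2}$ and $\Lambda=2^k+2/\gamma_0$. The construction takes time polynomial in $k$, $S$ and the
size of the machine. Put $N_0=1$, $N_j=2^{j-1}$ for $j\ge1$, and
\[
\Pi=2\gamma_0+\sum_{j=0}^{k-1}(L_{j+1}-L_j)N_j\gamma_j\ \le\ 2^k\delta\ \le\ \eps .
\]

\begin{lemma}\label{lem:complete}
If the machine has a computation of $N$ steps, then $\Uopt\ge2-\Pi$.
\end{lemma}
\begin{proof}
Define a \emph{$j$-block}, of length $\gamma_j$, recursively. A $(k-1)$-block is one phase of level $k$. For
$1\le j<k-1$, a $j$-block consists of a $(j+1)$-block, a phase of level $j+1$, and another $(j+1)$-block. The
run plays level $0$ until time $1-\gamma_0$, then a $1$-block, and then level $1$ until time $1$. For $j\ge1$
there are $N_j$ $j$-blocks, and each lies between a phase of level $j$ and a phase of level below $j$.

Let $\xi_j(t)$ be $0$ on phases of level below $j$, be $\gamma_j$ on phases of level $j$, and be linear on
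$j$-blocks. Its slopes are $0$ and $\pm1$, so $X_j=t+\xi_j$ and $Y_j=t-\xi_j$ are nondecreasing. They satisfy
all the timer constraints. Execute the computation in the $N$ phases of level $k$.

This run is $\Lambda$-tame. For each $j<k$ it spends time $N_j\gamma_j$ at levels above $j$, so its value is
$2-\Pi$. Apply Lemmas~\ref{lem:embed}(a) and~\ref{lem:robust}.
\end{proof}

Now fix a path of utility at least $1+3\eps$. Its \emph{$0$-gap} is the stretch from $z_\tin$ to $z_\tout$. For
$1\le j<k$, a \emph{$j$-gap} is a part of the $0$-gap that runs from the end of one played segment to the
start of another, where one of the two has level $j$, the other has level below $j$, and only levels above
$j$ are played in between.

\begin{lemma}\label{lem:gaps}
For $0\le j<k$, every $j$-gap lasts at least $\gamma_jh_0-3k\eta$ and plays level $j+1$. There are at least
$N_j$ disjoint $j$-gaps.
\end{lemma}
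\begin{proof}
For $j=0$ the bound on the duration is in~\eqref{eq:descent}. Let $j\ge1$. At the end of the gap that has
level below $j$, the term $X_j-Y_j$ is part of a sum that is at most $\eta$, and each other term is at least
$-2\eta$. Together with the global constraints this gives
\[
X_j\le\tau+(2k-2)\eta,\qquad Y_j\ge\tau-(2k-2)\eta .
\]
At the end that has level $j$, we have $X_j\ge\tau+\gamma_jh_0-\eta$ and $Y_j\le\tau-\gamma_jh_0+\eta$. If that
end comes first, use the monotonicity of $X_j$. Otherwise use that of $Y_j$. In both cases $\tau$ grows by at
least $\gamma_jh_0-(2k-1)\eta$. So $s$, and therefore time, grows by at least $\gamma_jh_0-(2k+1)\eta$.

Since $h_0\ge\eps$ and $\eta\le2\theta$, the duration is at least $\gamma_j\eps/2>1/L_{j+2}$. By
Lemma~\ref{lem:descent}, levels $j+2$ and above cannot fill this much time, so the gap plays level $j+1$.

The part of the $0$-gap before its first played segment of level $1$ is a $1$-gap. For $1\le j<k-1$, a $j$-gap
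contains two disjoint $(j+1)$-gaps: the part before its first played segment of level $j+1$, and the part after
its last one. The count follows by induction.
\end{proof}

We thus have $N$ disjoint $(k-1)$-gaps. Each begins and ends in an idle mode and plays an instruction in
between. Taking the start of each gap, an instruction state in each gap, and the end of the last gap gives
points as in Lemma~\ref{lem:machine}, with the values $h_0,\Delta,\eta$ of Lemma~\ref{lem:descent}.

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{proof}
{\bf Part 1.}
Use the machine whose only instruction pushes $0$ and stays in control state $0$. The nested program then has
$O(k)$ modes and constraints, so $n=\Theta(k)$. Lemma~\ref{lem:complete} gives $\Uopt\ge2-\eps$. By
Lemma~\ref{lem:gaps}, a path of utility at least $1+3\eps$ has at least $2^{k-2}$ segments. A dynamic contract
that makes $J$ successive offers has a most profitable labelling with at most $nJ$ segments. Hence
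$J\ge2^{k-2}/n=2^{\Omega(n)}$.

{\bf Part 2.}
Use a machine with a given bound $S$ on the heights. If it has a computation of $N$ steps, then
$\Uopt\ge2-\eps$. Conversely, suppose $\Uopt\ge1+3\eps$. By Theorem~\ref{thm:structure} some path attains
$\Uopt$. By~\eqref{eq:descent}, the points that it provides have $\chi\le2\delta/\eps=2c_0/(N^24^SQ)$, and
Lemma~\ref{lem:machine} yields a computation.

{\bf Part 3.}
Let $N$ be given in unary, and put $S=N$. We drop the timers, which leaves $16$ variables and so $25$
outcomes. The register constraints are global, and the top mode requires only $\tau\le(1-\gamma_0)h$.

Divide $[1-\gamma_0,1]$ into windows $0,\dots,2N$ of length $\omega=\gamma_0/(2N+1)$. Each even window gets a mode
with the idle constraints, and each odd window gets a mode for every instruction. A mode of the window
$[\alpha,\alpha']$ also requires $\alpha h\le\tau\le\alpha'h$, and has welfare $-L_1$. Take $w_\bot=-L_2$,
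$\theta=\delta^4$ and $\Lambda=2N+2+1/\omega$. A computation of $N$ steps gives a tame run of value
$2-2\gamma_0-\delta\ge2-\eps$.

Conversely, take a path of utility at least $1+3\eps$. From $z_\tin$ to $z_\tout$, the ratio $s/h$ moves
continuously from at most $1-\gamma_0+2\eta/\eps$ to at least $1-\eta/\eps$. Since $2\eta/\eps<\omega/3$, it
crosses the middle third of every window. For each window, consider the first time the ratio reaches the top
of the middle third, and go back to the last time it was at the bottom. These stretches occur in the order of
the windows. As $h$ never decreases, $s$ grows by at least $\omega\eps/3>1/L_2$ in each. So a mode is played in
each stretch, and it must belong to that window. Lemma~\ref{lem:machine} yields a computation.

{\bf Part 4.}
Use the nested program for a machine with no bound on the heights, and let $v=2-\Pi$. A computation gives
$\Uopt\ge v$. Conversely, if $\Uopt\ge v$, then some path has utility at least $v\ge1+3\eps$. By
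Lemma~\ref{lem:machine} it suffices to show that this path has $\Delta=\eta=0$.

Put $\beta=1-t_\tin-\gamma_0h_0+3\eta$. By~\eqref{eq:descent}, $\beta\ge\Delta+(1-t_\tout)\ge0$.
By~\eqref{eq:entry},
\[
s_\tend-h_\tend\le s(z_\tin)+(1-t_\tin)-h_0\le\beta ,
\]
so $\hat\rho\le\rho+\beta$. From~\eqref{eq:entry} and $e_\tend\le\hat\rho$ we also get $h_0\ge1-\beta-\hat\rho$.

By Lemma~\ref{lem:gaps}, the $0$-gap spends time at least $N_j(\gamma_jh_0-3k\eta)$ at levels above $j$, for each
$j<k$. Its total welfare is therefore at most $-(\Pi-2\gamma_0)h_0+3kNL_k\eta$. The welfare is at most $2$
before the $0$-gap and at most $1$ after it. Put $E=6+3kNL_k$, and note that $E\theta\le\frac1{10}$ and
$\Pi\le\frac1{10}$. Lemma~\ref{lem:identity} gives
\begin{align*}
\Util(\pi)&\le2t_\tin+(1-t_\tout)-(\Pi-2\gamma_0)h_0+3kNL_k\eta-\rho\\
&\le2-\Pi h_0-\beta-\rho+E\eta\\
&\le v+\Pi(\beta+\hat\rho)+E\theta\hat\rho-\beta-\rho\ \le\ v-\tfrac7{10}(\beta+\rho).
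\end{align*}
Hence $\beta=\rho=0$. It follows that $\Delta=0$ and $\eta=\theta\hat\rho=0$.
\end{proof}

\section{The Threshold for Nonnegative Welfare}\label{sec:nonneg}

\begin{theorem}\label{thm:ln2hard}
For every constant factor below $1+\ln2$, approximating $\Uopt$ within that factor is NP-hard, even when all
actions have nonnegative welfare.
\end{theorem}

We use the following consequence of the PCP theorem~\cite{FGLSS,ALMSS}; see also~\cite[Theorem 2.1]{DS}. Fix
any $\eps>0$. Given a graph whose vertices are partitioned into $N$ cliques, it is NP-hard to distinguish
whether it has an independent set of size $N$ or has none larger than $\eps N$. By taking disjoint copies we
may assume $N\ge1/\eps$.

\begin{proof}
Let $\alpha_i=\frac12+\frac i{2N}$. The program has variables $\tau$, $h$, and $X_v$ for each vertex $v$. One
mode has welfare $2$ and requires $\tau\le h/2$; its \emph{window} is $[0,\frac12]$. Each vertex $v$ of the $i$th
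clique has a mode with welfare $1/\alpha_i$, window $[\alpha_{i-1},\alpha_i]$, and constraints
\[
\alpha_{i-1}h\le\tau\le\alpha_ih,\qquad X_v\ge h,\qquad X_{v'}\le0\ \text{ for all neighbors $v'$ of $v$}.
\]
Let $w_\bot=0$ and $\zeta=\eps/N$. Apply Lemma~\ref{lem:embed} with $\theta=\zeta^2/4$ and $\Lambda=2N$. All
actions have nonnegative welfare.

If there is an independent set of size $N$, set $X$ to its indicator vector and play its vertices in order.
This run has value $1+\sum_{i=1}^N\frac1{2N\alpha_i}\ge1+\ln2-\eps$.

Now suppose that no independent set is larger than $\eps N$. We show that every path has utility
$1+O(\eps)$ or less. We may assume that its utility is at least $1$, so $\rho\le1$ and $2\eta\le\zeta^2$. Recall
that $\rho\ge e_\tend-\eps$. Let $z^*$ be the last state of the path with $s\le2\zeta$. If $z^*$ is the final
state, then $e_\tend\ge1-2\zeta$ and the utility is at most $1+3\eps$. So assume that it is not.

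After $z^*$, put $\bar h=\max\{h,\zeta\}$ and $u=s/\bar h>0$. Whenever a mode is played there,
$h\ge s-2\eta\ge\zeta$, and so $u$ is within $\zeta$ of the mode's window. Whenever the lazy action is played,
and in the final state, $u\ge1-\zeta$. Once vertex $v$ is played after $z^*$, we have
$X_v\ge\zeta-\eta>\eta$ from then on, and no neighbor of $v$ can be played later. The vertices played after
$z^*$ therefore form an independent set, and they use at most $\eps N$ windows.

Let $I$ be the union of these windows with $[0,\frac12]$ and $[1,\infty)$. Define $\varphi(u)$ as the median of
$1$, $(1+2\zeta)/u$ and $2$, multiplied by a continuous cutoff with values in $[0,1]$. The cutoff equals $1$
within distance $\zeta$ of $I$ and vanishes beyond distance $2\zeta$. After $z^*$, the welfare $W$ of the action
being played is always at most $\varphi(u)$.

Let $\psi(u)=\int_0^u\varphi$. We claim that $\psi(u)\ge u\varphi(u)$. For $u\le\frac12+\zeta$ both sides equal
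$2u$. For $\frac12+\zeta\le u\le1+2\zeta$ we have $\psi(u)\ge1+2\zeta\ge u\varphi(u)$. For larger $u$ we have
$\varphi(u)=1$ and $\psi(u)\ge u$. Moreover, $\varphi$ is nonzero on a part of $[\frac12,1]$ of measure only
$O(\eps)$, so $\psi(u)\le(1+O(\eps))u$ for $u\ge1-\zeta$.

Consider the potential $\Psi=\bar h\,\psi(s/\bar h)\ge0$. Its partial derivatives are
$\partial_s\Psi=\varphi\in[0,2]$ and $\partial_{\bar h}\Psi=\psi-u\varphi\ge0$. Along the path after $z^*$,
including its lump sums, we therefore have
\[
d\Psi\ \ge\ \varphi(u)\,(dt-de)\ \ge\ W\,dt-2\,de .
\]
So the total welfare after $z^*$ is at most $\Psi_\tend+2(e_\tend-e(z^*))$. The total welfare before $z^*$ is at
most twice the time of $z^*$, which is at most $4\zeta+2e(z^*)$. Finally,
$\Psi_\tend\le(1+O(\eps))s_\tend\le1-e_\tend+O(\eps)$. By Lemma~\ref{lem:identity}, the utility is at most
\[
1+e_\tend-\rho+O(\eps)\ \le\ 1+O(\eps).
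\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
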